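\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The higher topological complexity of aspherical spaces with linear fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

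\begin{document}
\maketitle

\begin{abstract}
We show that the top homology of a finite aspherical complex with linear fundamental group is carried by finitely many canonical conjugacy classes of subgroups. For higher topological complexity, these play the role that the largest simplexes play for a right-angled Artin group. For congruence subgroups of $\GL_N(\Z)$ of odd prime level and their subgroups of finite type, among others, this gives a necessary and sufficient condition for the cohomological lower bound on $\TC_s$ to reach $s\cdot\cd$ for large $s$. We also compute $\TC_s$ exactly, for large $s$ and after passing to a finite cover, for linear groups in characteristic zero that have no non-trivial abelian normal subgroup or that embed in a CAT(0) group. These covers satisfy the Farber--Oprea rationality conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a path connected space and let $s\geq2$. The $s$-th topological complexity $\TC_s(X)$, introduced by Rudyak~\cite{Ru}, is the least $m$ such that $X^s$ is covered by $m+1$ open sets, over each of which a path through the $s$ given points can be chosen continuously. Such a system of choices is a \emph{motion planner}. Equivalently, $\TC_s(X)$ is the reduced Schwarz genus of the diagonal $X\to X^s$.

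\begin{definition}
For a field $k$, let $\zcl_s(X;k)$ be the largest number of cohomology classes of $X^s$, with coefficients in local systems of $k$-vector spaces, which vanish on the diagonal and have non-zero cup product.
\end{definition}

\begin{proposition}[\cite{BGRT,Sch}]\label{basic}
A connected finite CW complex $X$ satisfies
$$\zcl_s(X;k)\leq\TC_s(X)\qquad\text{and}\qquad\cat(X^{s-1})\leq\TC_s(X)\leq\cat(X^s).$$
\end{proposition}

From now on $X$ is a connected finite aspherical complex, $G=\pi_1(X)$, and $n=\cd G=\cat X$. We leave out free groups by assuming $n\geq2$. A field $k$ is \emph{admissible} if $\cd_kG=n$. Such fields always exist (see Section~\ref{sec2}), and Proposition~\ref{basic} becomes
$$(s-1)n\leq\TC_s(X)\leq sn.$$
Farber~\cite{Fa} asked, for $s=2$, how to read off the value from the group $G$.

The model answer concerns right-angled Artin groups. For the subcomplex $X$ of a torus indexed by a simplicial complex $\mathcal K$, Gonz\'alez, Guti\'errez and Yuzvinsky~\cite[Theorem~2.7]{GGY}, extending~\cite{CP}, proved that
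\begin{equation}\label{ggy}
\TC_s(X)=\max\Big\{\,\sum_{i=1}^s|J_i|-\Big|\bigcap_{i=1}^sJ_i\Big|\;:\;J_1,\dots,J_s\in\mathcal K\Big\}.
\end{equation}
So the upper bound $sn$ is eventually attained unless some vertex lies in all the largest simplexes. Such a vertex is a group element that commutes with all the top dimensional tori. This condition has a meaning in any group.

\begin{definition}\label{rho}
A subgroup $C\leq G$ is \emph{dominant} over a ring $R$ if $H_n(C;M)\to H_n(G;M)$ is onto for every $RG$-module $M$. For an admissible field $k$, let $\rho_k(G)$ be the largest homological dimension $\hd_kU$ of a subgroup $U$ whose centralizer is dominant over $k$.
\end{definition}

Thus $\rho_k(G)=0$ if and only if no non-trivial element has a dominant centralizer.

A group has \emph{unique roots} if $x^m=y^m$ with $m\geq1$ implies $x=y$. Call a group \emph{tame} if it is linear in characteristic zero, has unique roots, and has only finitely generated abelian subgroups. Subgroups of right-angled Artin groups are tame. So are subgroups of the kernel of $\GL_N(\Z)\to\GL_N(\Z/p)$ for an odd prime $p$. In particular, every subgroup of $\GL_N(\Z)$ has a tame subgroup of finite index.

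\begin{theorem}\label{main}
Suppose that $G$ is linear over some field, and let $k$ be admissible.
\begin{itemize}
\item[(a)] For all large $s$,
$$\TC_s(X)\geq\zcl_s(X;k)\geq sn-\rho_k(G).$$
\item[(b)] If $G$ is tame, the following are equivalent:
\begin{itemize}
\item[(i)] $\TC_s(X)=\zcl_s(X;k)=sn$ for all large $s$;
\item[(ii)] $\zcl_s(X;k)=sn$ for some $s$;
\item[(iii)] no non-trivial element has a centralizer that is dominant over $k$.
\end{itemize}
\item[(c)] If $G$ is tame and some non-trivial element has a centralizer that is dominant over $\Z$, then $\TC_s(X)<sn$ for every $s$.
\end{itemize}
\end{theorem}

In a finite cover, the top dimensional parts of $X$ split into many non-conjugate copies. We show that, in deep enough covers, their only common central elements come from one abelian normal subgroup. This leads to an exact formula.

\begin{theorem}\label{virtual}
Let $G\leq\GL_N(K)$, where $K$ is a field of characteristic zero. Suppose that
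\begin{itemize}
\item[(a)] $G$ has no non-trivial abelian normal subgroup, or
\item[(b)] $G$ embeds in a group acting properly and cocompactly by isometries on a $\mathrm{CAT}(0)$ space.
\end{itemize}
Then $X$ has a finite connected cover $X_0$ such that every finite connected cover $Y$ of $X_0$ satisfies
$$\TC_s(Y)=sn-\rk Z(\pi_1Y)\qquad\text{for all }s>N^4(n+1).$$
\end{theorem}

Case (b) includes the torsion-free finite index subgroups of finitely generated Coxeter groups. It also includes all subgroups of right-angled Artin groups that have a finite classifying space, such as the Bestvina--Brady groups of contractible flag complexes. Some hypothesis on abelian normal subgroups is necessary (Example~\ref{sol}).

The rationality conjecture of Farber and Oprea~\cite{FO} amounts to the equality $\TC_{s+1}-\TC_s=\cat$ for large $s$. It fails for general finite complexes~\cite{FKS}. Theorem~\ref{main} proves it for all linear $G$ with $\rho_k(G)=0$, and Theorem~\ref{virtual} proves it for all the covers $Y$.

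The closest earlier result is the bound of Espinosa Baro, Farber, Mescher and Oprea~\cite{EFMO}, which builds on~\cite{FM}:
$$\TC_s(X)\geq sn-\max_{g\neq1}\cd C(g),$$
where $C(g)$ is the centralizer of $g$. This bound never reaches $sn$, and it reduces to $(s-1)n$ as soon as one centralizer has dimension $n$. The equality $\TC_s=sn$ is known for non-cyclic torsion-free hyperbolic groups and for certain relatively hyperbolic groups~\cite{Dr,HL}. It is also known for groups with enough full dimensional subgroups whose conjugates intersect trivially~\cite{GLO,FO}. Our results put no restriction on the size of centralizers, and assume no form of duality.

We use the equivariant description of $\TC_s$ from~\cite{FGLO,FO}, and Grant's idea of dividing by the center~\cite{Gr}. The main new ingredient is the existence of \emph{facets} (Theorem~\ref{facets}), which replace the largest simplexes in~\eqref{ggy}. Their construction is modeled on Green's vertices of modules over finite groups~\cite{Green}. The passage from facets to zero-divisors is a nilpotence argument of the kind used by Quillen~\cite{Qu}.

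These results do not answer Farber's question in full. Without passing to a cover, we find the exact value only in the cases of Corollaries~\ref{exact} and~\ref{ltwo}. For small $s$, including $s=2$, we prove only an estimate (Theorem~\ref{alls}). Example~\ref{threshold} shows that the restriction to large $s$ in Theorem~\ref{main} cannot be removed, even in finite covers.

\section{Facets and motion planners}\label{sec2}

In what follows $k$ is an admissible field and $R$ is either $\Z$ or $k$. Tensor products of $RG$-modules are taken over $R$, with the diagonal action. For a $kG$-module $M$ we put $M^*=\Hom_k(M,k)$. Then $H^q(H;M^*)=H_q(H;M)^*$ for every subgroup $H$, and this vanishes for $q>\hd_kH$.

Choose a resolution of $R$ of length $n$ by finitely generated projective $RG$-modules. The cokernel of the dual of its last differential is the finitely generated module $D=H^n(G;RG)$. Hence there are natural isomorphisms
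\begin{equation}\label{top}
H_n(G;M)\cong\Hom_G(D,M),\qquad H^n(G;M)\cong D\otimes_GM.
\end{equation}
The \emph{fundamental class} $e\in H_n(G;D)$ corresponds to the identity of $D$, and the second isomorphism is the cap product with $e$ (compare~\cite[Chapter~VIII]{Br}).

A field $k$ is admissible exactly when $H^n(G;\Z G)\otimes k\neq0$. If this fails for $\mathbb Q$, then $H^n(G;\Z G)$ is non-zero of finite exponent, so some $\Z/p$ is admissible. By Shapiro's lemma, a subgroup of finite index has the same admissible fields as $G$.

\subsection{The facets of a group}

Call a $G$-set $S$ \emph{dominant} over $R$ if the augmentation induces a surjection
$$H_n(G;R[S]\otimes M)\to H_n(G;M)$$
for every $RG$-module $M$. For $S=G/C$ this is Definition~\ref{rho}. By~\eqref{top} it is enough that $e$ be in the image, which means that $R[S]\otimes D\to D$ splits. The empty set is not dominant.

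\begin{lemma}\label{dom}
Let $S$ be a dominant $G$-set.
\begin{itemize}
\item[(a)] If there is a $G$-map $S\to T$, then $T$ is dominant.
\item[(b)] If $T$ is dominant, then so is $S\times T$.
\item[(c)] There is a $G$-map $S'\to S$, where $S'$ is dominant, has finitely many orbits, and has finitely generated isotropy groups.
\item[(d)] For every subgroup $H$ and every $RH$-module $M$, the map $H_n(H;R[S]\otimes M)\to H_n(H;M)$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), apply the dominance of $S$ to the module $R[T]\otimes M$. For (c), write $S$ as a filtered colimit of $G$-sets with finitely many orbits and finitely generated isotropy groups. Homology commutes with this colimit, so a lift of $e$ comes from one of them. Part (d) follows from Shapiro's lemma and the isomorphism $\Ind_H^G(R[S]\otimes M)\cong R[S]\otimes\Ind_H^GM$.
\end{proof}

A \emph{centralizer} will mean the centralizer $C(T)$ of any subset $T\subseteq G$. Thus $G$ is a centralizer, and intersections of centralizers are centralizers. The \emph{height} $h(C)$ of a centralizer is the supremum of the lengths $d$ of chains of centralizers $C_0\subsetneq\dots\subsetneq C_d=C$. Put $\ell=h(G)$.

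If $G\leq\GL_N(K)$, each centralizer is the intersection of $G$ with its linear span in the matrix algebra. Therefore
\begin{equation}\label{ell}
\ell+1\leq N^2.
\end{equation}
Our lower bounds use linearity only through the finiteness of $\ell$, except in Section~\ref{covers}. \emph{We assume from now on that $\ell<\infty$.}

A \emph{family} is a set of centralizers closed under conjugation and under passing to smaller centralizers. It is \emph{finitely generated} if its maximal members form finitely many conjugacy classes. A family $\F$ is \emph{dominant} if the $G$-set $\bigsqcup_{C\in\F}G/C$ is dominant over $k$.

\begin{lemma}\label{dcc}
Finitely generated families satisfy the descending chain condition.
\end{lemma}

\begin{proof}
Assign to such a family the vector $(w_\ell,\dots,w_0)$, where $w_h$ counts the conjugacy classes of maximal members of height $h$. It suffices to show that a proper inclusion $\F'\subsetneq\F$ lowers this vector in the lexicographic order.

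Let $h$ be the largest height at which the maximal members of $\F$ and $\F'$ differ. Let $C'$ be a maximal member of $\F'$ of height $h$, and choose a maximal member $C\supseteq C'$ of $\F$. If $C\neq C'$, then $h(C)>h$, so $C\in\F'$, a contradiction. Thus, in height $h$, the maximal members of $\F'$ form a proper subset of those of $\F$.
\end{proof}

\begin{theorem}\label{facets}
There is a smallest dominant family, and it is finitely generated. For each maximal member $P$ of this family there are a $kG$-module $M_P$ and a non-zero class
$$\alpha_P\in H^n(G;M_P^*)$$
which vanishes on every centralizer that contains no conjugate of $P$.
\end{theorem}

\begin{proof}
The family of all centralizers is dominant. By Lemma~\ref{dom}(a) and (c), each dominant family contains a finitely generated dominant family. By Lemma~\ref{dcc} there is a minimal finitely generated dominant family $\F$.

Let $\F'$ be any dominant family. The product of the $G$-sets of $\F$ and $\F'$ is dominant, and its isotropy groups lie in $\F\cap\F'$. Hence $\F\cap\F'$ is dominant. It contains a finitely generated dominant family, which must be $\F$. So $\F\subseteq\F'$.

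The centralizers containing no conjugate of $P$ form a family. This family omits $P$, so it is not dominant. Thus, for some $M_P$, the images of the groups $H_n(C;M_P)$ with $C$ in this family span a proper subspace of $H_n(G;M_P)$. Let $\alpha_P$ be a non-zero linear functional vanishing on that subspace.
\end{proof}

\begin{definition}
The \emph{facets} of $G$ over $k$ are the maximal members of the smallest dominant family.
\end{definition}

Let $P_1,\dots,P_w$ represent the conjugacy classes of facets. A centralizer $C(U)$ is dominant if and only if it contains a conjugate of each $P_i$. Equivalently, $U$ is conjugate into each $C(P_i)$. Consequently
\begin{equation}\label{rhoformula}
\rho_k(G)=\max_{g_1,\dots,g_w\in G}\ \hd_k\bigcap_{i=1}^w g_i\,C(P_i)\,g_i^{-1}.
\end{equation}
This is the counterpart of the term $|\bigcap J_i|$ in~\eqref{ggy}. The general form of our lower bound also allows subgroups of smaller dimension, just as~\eqref{ggy} allows smaller simplexes.

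\begin{theorem}\label{lower}
Let $A_1,\dots,A_j$ be subgroups of $G$, with $j\geq1$, and let $P_1,\dots,P_t$ be facets. Let $r$ be the largest value of $\hd_kU$ among the subgroups $U$ that are conjugate into each of
$$A_1,\dots,A_j,\ C(P_1),\dots,C(P_t).$$
If $s\geq j+t(\ell+1)(n+1)$, then
$$\zcl_s(X;k)\geq\sum_{i=1}^j\hd_kA_i+(s-j)n-r.$$
\end{theorem}

For $t=r=0$ this is a homological form of the bound in~\cite{GLO,FO}. The facets allow us to replace the intersection of the subgroups by the intersection of their centralizers. The proof is given in Section~\ref{sec3}, and we first draw some consequences.

Take $j=1$, $A_1=G$ and $t=w$. By~\eqref{rhoformula} we obtain Theorem~\ref{main}(a), for all $s>w(\ell+1)(n+1)$. Together with Proposition~\ref{upper} below, it gives the following.

\begin{corollary}\label{exact}
Let $G$ be tame. Then $\TC_s(X)=sn-\rho_k(G)$ for $s>w(\ell+1)(n+1)$ in each of these cases:
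\begin{itemize}
\item[(a)] $\rho_k(G)$ equals the rank of the center of $G$;
\item[(b)] $\rho_k(G)=1$, and some non-trivial element has a centralizer that is dominant over $\Z$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{ltwo}
If $G$ is linear and its top $\ell^2$-Betti number $b_n^{(2)}(G)$ is non-zero, then $\TC_s(X)=sn$ for all large $s$.
\end{corollary}

\begin{proof}
Take $k=\mathbb C$, and let $M$ be the group von Neumann algebra of $G$. The module $H_n(G;M)$ has positive von Neumann dimension, so $\mathbb C$ is admissible. For $a\neq1$ the group $C(a)$ has infinite center, so $H_n(C(a);M)$ has dimension zero~\cite[Theorems~6.54 and~7.2]{Lu}. Hence $C(a)$ is not dominant, and $\rho_{\mathbb C}(G)=0$.
\end{proof}

\begin{example}\label{raag}
Let $G$ be the right-angled Artin group of a flag complex $\mathcal K$, and let $X$ be the corresponding subcomplex of a torus. Let $J_0$ be the intersection of the simplexes with $n$ vertices. We claim that $\rho_k(G)=|J_0|$.

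The vertices that commute with all of $J_0$ span an aspherical subcomplex of $X$ containing every $n$-cell. So $C(J_0)$ is dominant. Conversely, suppose that $C(U)$ is dominant, and let $J$ be a simplex with $n$ vertices. Apply Lemma~\ref{dom}(d) to $\langle J\rangle\cong\Z^n$ and $M=k$. It shows that a conjugate of $U$ centralizes a finite index subgroup of $\langle J\rangle$, and therefore lies in $\langle J\rangle$. This holds for each such $J$, so abelianization gives $\hd_kU\leq|J_0|$.

For pure $\mathcal K$ and large $s$, the bound in Theorem~\ref{main}(a) is therefore the exact value found in~\cite[Corollary~2.8]{GGY}.
\end{example}

\subsection{Proof of Theorem~\ref{main}: the upper bounds}

Put $\Gamma=G^s$. Let $\Delta\leq\Gamma$ be the diagonal, and let $\Omega=\Gamma/\Delta$, with base point $\omega$. Then $\TC_s(X)$ is the reduced genus of the covering of $X^s$ with fiber $\Omega$~\cite[Section~4]{FO}.

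Let $I$ be the kernel of the augmentation $R[\Omega]\to R$. The \emph{canonical class} $v\in H^1(\Gamma;I)$ is represented by the cocycle $\gamma\mapsto\gamma\omega-\omega$. We use two standard facts about it; see~\cite{Sch,CF} and~\cite[Sections~2 and~6]{EFMO}.
\begin{itemize}
\item For $R=k$, the number $\zcl_s(X;k)$ is the largest $m$ with $v^m\neq0$. Indeed, $v$ vanishes on $\Delta$, and any class vanishing on $\Delta$ is obtained from a product $v\cup u$ by a change of coefficients.
\item For $R=\Z$, the class $v^{sn}$ is the primary obstruction to a section of the fiberwise join of $sn$ copies of the covering. The higher obstruction groups vanish because $\cd\Gamma\leq sn$. So $v^{sn}=0$ implies $\TC_s(X)<sn$.
\end{itemize}

We also need the theorem of Alperin and Shalen~\cite{AS}: a finitely generated linear group in characteristic zero has finite virtual cohomological dimension if the Hirsch lengths of its finitely generated unipotent subgroups are bounded.

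\begin{lemma}\label{quotient}
Suppose that $G$ is linear in characteristic zero and has unique roots. Let $C\leq G$ be finitely generated, with center $Z\cong\Z^z$. Let $Q$ be the quotient of $C^s$ by the diagonal copy of $Z$. Then $\cd Q\leq sn-z$.
\end{lemma}

\begin{proof}
If $c^m\in Z$ with $m\geq1$, then $(xcx^{-1})^m=c^m$ for all $x\in C$, so $c\in Z$. Thus $C/Z$ is torsion-free. It is linear, since it acts faithfully by conjugation on the linear span of $C$.

A finitely generated nilpotent subgroup of $C/Z$ has a finitely generated nilpotent preimage in $G$, so its Hirsch length is at most $n$. By the Alperin--Shalen theorem and Serre's theorem~\cite[VIII.3.1]{Br}, $\cd(C/Z)$ is finite. The first projection maps $Q$ onto $C/Z$ with kernel $C^{s-1}$, so $q=\cd Q$ is finite as well.

Choose a $Q$-module $M$ with $H^q(Q;M)\neq0$. The top corner of the Lyndon--Hochschild--Serre spectral sequence gives
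$$H^{q+z}(C^s;M)\cong H^q(Q;H^z(Z;M))\cong H^q(Q;M)\neq0.$$
Hence $q+z\leq sn$.
\end{proof}

\begin{proposition}\label{upper}
Suppose that $G$ is linear in characteristic zero and has unique roots.
\begin{itemize}
\item[(a)] If $Z(G)\cong\Z^z$, then $\TC_s(X)\leq sn-z$.
\item[(b)] Let $G$ be tame, and let $S$ be a dominant $G$-set over $R$. Suppose that for any $s$ orbits of $S$, not necessarily distinct, there are a point in each orbit and an element $a\neq1$ centralizing the isotropy groups of these $s$ points. Then $v^{sn}=0$ over $R$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply Lemma~\ref{quotient} with $C=G$. The action of $\Gamma$ on $\Omega$ factors through $Q$, so the covering with fiber $\Omega$ is pulled back from $BQ$. Its reduced genus is at most $\cat BQ=\cd Q\leq sn-z$.

(b) By Lemma~\ref{dom}(c) we may assume that the isotropy groups of $S$ are finitely generated. We have $H^{sn}(\Gamma;R\Gamma)=D^{\otimes s}$, and the $s$-th tensor power of a splitting of $R[S]\otimes D\to D$ shows that $S^s$ is a dominant $\Gamma$-set.

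By hypothesis, each orbit of $S^s$ has an isotropy group contained in some $C^s$, where $C$ is generated by an element $a\neq1$ and by $s$ isotropy groups of $S$ commuting with $a$. The fundamental class $e_\Gamma$ of $\Gamma$ is therefore a sum of classes coming from such subgroups $C^s$.

Each such $C$ is finitely generated, and its center $Z$ is free abelian of positive finite rank. The diagonal copy of $Z$ acts trivially on the orbit $C^s\omega$. So the restriction to $C^s$ of the cocycle $\gamma\mapsto\gamma\omega-\omega$ is inflated from a cocycle on $Q$ with values in $I\cap R[C^s\omega]$. Since $\cd Q<sn$, the class $v^{sn}$ vanishes on $C^s$.

Naturality of the cap product gives $v^{sn}\cap e_\Gamma=0$. By~\eqref{top} for $\Gamma$, we conclude that $v^{sn}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$, parts \textup{(b)} and \textup{(c)}]
Part (a) shows that (iii) implies (i), and (i) clearly implies (ii). If $a\neq1$ and $C(a)$ is dominant over $R$, then Proposition~\ref{upper}(b) applies to $S=G/C(a)$ for every $s$. For $R=k$ this shows that (ii) implies (iii). For $R=\Z$ it gives (c).
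\end{proof}

\begin{remark}
Unique roots are needed for the upper bounds. The Klein bottle group has a non-trivial center, but its $\TC_2$ equals $4$~\cite{CV}.
\end{remark}

\section{Zero-divisors cup-length}\label{sec3}

This section proves Theorem~\ref{lower}. Call $L\leq\Gamma$ a \emph{partial diagonal} if it is the intersection of a non-empty finite set of conjugates of $\Delta$. Let $\pr_c\colon\Gamma\to G$ be the $c$-th projection, and put $L_c=\pr_c(L)$.

\begin{lemma}\label{partial}
Let $L$ be a partial diagonal.
\begin{itemize}
\item[(a)] The group $L_1$ is a centralizer, and there are $y_2,\dots,y_s\in G$ with
$$L=\{(x,\,y_2xy_2^{-1},\dots,y_sxy_s^{-1}):x\in L_1\}.$$
\item[(b)] If $\gamma\in\Gamma$ normalizes $L$ and $\pr_1(\gamma)=1$, then $\pr_c(\gamma)\in C(L_c)$ for every $c$.
\end{itemize}
\end{lemma}

\begin{proof}
A conjugate of $\Delta$ has the form in (a) with $L_1=G$. Intersecting with the conjugate given by $y'_2,\dots,y'_s$ imposes the condition that $x$ commute with each $y_c^{-1}y'_c$. This proves (a).

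For (b), let $\lambda\in L$. The elements $\lambda$ and $\gamma\lambda\gamma^{-1}$ of $L$ have the same first coordinate, so they are equal.
\end{proof}

For a subgroup $\Lambda\leq\Gamma$ and an integer $r\geq0$, let $\LL=\LL(\Lambda,r)$ be the poset of partial diagonals $L$ with $\hd_k(L\cap\Lambda)>r$. The group $\Lambda$ acts by conjugation on its order complex $|\LL|$. The function $L\mapsto h(L_1)$ is invariant and strictly increasing, so $\dim|\LL|\leq\ell$.

We write $\Lambda_L$ for the stabilizer of the vertex $L$, and $\Lambda'_L$ for the kernel of $\pr_1$ on $\Lambda_L$. Borel equivariant cohomology is denoted by $H^*_\Lambda$.

\begin{lemma}\label{weight}
Let $M$ be a $k\Lambda$-module. If a non-zero class $\beta\in H^m(\Lambda;M^*)$ maps to zero in $H^m_\Lambda(|\LL|;M^*)$, then $\zcl_s(X;k)\geq m-r$.
\end{lemma}

\begin{proof}
Put $d=m-r$. We may assume $d\geq1$. Suppose that $v^d=0$ over $k$, and let $E$ be the join of $d$ copies of $\Omega$.

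The augmented chain complex of $E$ is the $d$-th tensor power of the complex $k[\Omega]\to k$. Hence there is an exact triangle
$$C_*(E;k)\longrightarrow k\xrightarrow{\ \pm v^d\ }I^{\otimes d}[d]$$
in the derived category of $k\Gamma$-modules. As $v^d=0$, the first map has a section. So the map $H^m(\Lambda;M^*)\to H^m_\Lambda(E;M^*)$ is injective.

The stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ of $E$ fixes $\sigma$ pointwise and is a partial diagonal. The simplexes with $\Gamma_\sigma\in\LL$ form a $\Lambda$-invariant subcomplex $\Sigma$. A simplex $\sigma$ outside $\Sigma$ has dimension at most $d-1$, and $H^q(\Gamma_\sigma\cap\Lambda;M^*)=0$ for $q>r$. The spectral sequence of the skeletal filtration therefore gives $H^m_\Lambda(E,\Sigma;M^*)=0$. It follows that $\beta$ is non-zero in $H^m_\Lambda(\Sigma;M^*)$.

On the other hand, $\sigma\mapsto\Gamma_\sigma$ reverses inclusions, so it defines a $\Lambda$-map from the barycentric subdivision of $\Sigma$ to $|\LL|$. Hence $\beta$ vanishes on $\Sigma$, a contradiction.
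\end{proof}

\begin{proof}[Proof of Theorem~$\ref{lower}$]
Put $q=(\ell+1)(n+1)$. Adding copies of $G$ to the list $A_1,\dots,A_j$ changes neither $r$ nor the asserted bound. So we may assume $s=j+qt$. Set
$$\Lambda=A_1\times\dots\times A_j\times G^{qt},\qquad m=\sum_{i=1}^j\hd_kA_i+qtn,\qquad\LL=\LL(\Lambda,r).$$
Label the last $qt$ coordinates by pairs $(b,i)$ with $1\leq b\leq q$ and $1\leq i\leq t$. Using the classes of Theorem~\ref{facets}, define classes on $\Lambda$ by
$$\beta_b=\pr_{(b,1)}^*\alpha_{P_1}\cup\dots\cup\pr_{(b,t)}^*\alpha_{P_t}.$$
For $i\leq j$, choose a non-zero class $\xi_i$ on $A_i$ of degree $\hd_kA_i$, with coefficients in a dual module. Let
$$\beta=\pr_1^*\xi_1\cup\dots\cup\pr_j^*\xi_j\cup\beta_1\cup\dots\cup\beta_q.$$
This is a cross product of $s$ non-zero classes, with coefficients in dual modules $M_1^*,\dots,M_s^*$. We regard it as an element of $H^m(\Lambda;(M_1\otimes\dots\otimes M_s)^*)$. It pairs non-trivially with a cross product of homology classes, so $\beta\neq0$. By Lemma~\ref{weight}, it remains to show that $\beta_1\cup\dots\cup\beta_q$ vanishes in the equivariant cohomology of $|\LL|$.

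\medskip\noindent\textbf{Step 1.} \emph{For $L\in\LL$, each $\beta_b$ vanishes on $\Lambda'_L$.}

Let $U=\pr_1(L\cap\Lambda)$. By Lemma~\ref{partial}(a), $U$ is conjugate into each of $A_1,\dots,A_j$, and $\hd_kU>r$. By the definition of $r$, there is an index $i$ such that $U$ is not conjugate into $C(P_i)$.

Let $c=(b,i)$. The group $L_c$ contains a conjugate of $U$, so $C(L_c)$ contains no conjugate of $P_i$. Therefore $\alpha_{P_i}$ vanishes on $C(L_c)$. By Lemma~\ref{partial}(b), $\pr_c(\Lambda'_L)\subseteq C(L_c)$. Thus one factor of $\beta_b$ vanishes on $\Lambda'_L$.

\medskip\noindent\textbf{Step 2.} \emph{For $L\in\LL$, any product of $n+1$ of the $\beta_b$ vanishes on $\Lambda_L$.}

By Step 1, each $\beta_b$ has positive filtration in the spectral sequence of the extension
$$1\to\Lambda'_L\to\Lambda_L\to\pr_1(\Lambda_L)\to1.$$
The filtration is multiplicative, so the product has filtration at least $n+1$. It vanishes because $\pr_1(\Lambda_L)$ is a subgroup of $G$, and so has cohomological dimension at most $n$.

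\medskip\noindent\textbf{Step 3.} \emph{The product of all the $\beta_b$ vanishes on $|\LL|$.}

For $0\leq i\leq\ell$, let $O_i$ be the union of the open stars of the vertices $L$ with $h(L_1)=i$. These stars are disjoint, so $O_i$ deformation retracts equivariantly onto its set of vertices. The invariant open sets $O_0,\dots,O_\ell$ cover $|\LL|$.

Divide $\beta_1,\dots,\beta_q$ into $\ell+1$ blocks of $n+1$ classes, numbered from $0$ to $\ell$. By Step 2, the product of the $i$-th block vanishes in $H^*_\Lambda(O_i)$, so it lifts to $H^*_\Lambda(|\LL|,O_i)$. The product of these lifts lies in $H^*_\Lambda(|\LL|,|\LL|)=0$.
\end{proof}

\section{Finite covers}\label{covers}

Topological complexity can increase in a finite cover~\cite{Dr2}. We now determine $\rho_k$ for all sufficiently deep finite index subgroups. Until the proof of Theorem~\ref{virtual}, assume that $G\leq\GL_N(K)$ has unique roots and that $K$ has characteristic zero.

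Unique roots imply that two elements commute whenever positive powers of them do. Let $H\leq G$ have finite index, and choose $m\geq1$ with $g^m\in H$ for all $g\in G$. For $T\subseteq G$ we then have
$$C(T)=C(\{y^m:y\in T\}),\qquad\text{and}\qquad x\in C(T)\iff x^m\in C(T)\cap H.$$
So $C\mapsto C\cap H$ is an order isomorphism from the centralizers of $G$ to those of $H$. Moreover $C$ and $C\cap H$ have the same centralizer in $G$.

Let $\F_H$ be the set of centralizers $C$ of $G$ such that $C\cap H$ belongs to the smallest dominant family of $H$.

\begin{lemma}\label{stable}
There is a finite index normal subgroup $G_1$ such that $\F_H$ is the same family $\F_\infty$ for all finite index subgroups $H\leq G_1$. The centralizer $W$ of the union of the members of $\F_\infty$ is an abelian characteristic subgroup of $G$ containing $Z(G)$.
\end{lemma}

\begin{proof}
If $H'\leq H$ have finite index, then Lemma~\ref{dom}(d) shows that $\{C\cap H':C\in\F_H\}$ is a dominant family of $H'$. Hence $\F_{H'}\subseteq\F_H$.

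For normal $H$, the set $\F_H$ is a finitely generated family of $G$. By Lemma~\ref{dcc}, choose a finite index normal subgroup $G_1$ for which it is minimal. If $H\leq G_1$ has finite index and $H'$ is its normal core in $G$, then
$$\F_{G_1}=\F_{H'}\subseteq\F_H\subseteq\F_{G_1}.$$
This proves the first assertion. It also shows that $\F_\infty$ is the intersection of all the $\F_H$. So $\F_\infty$ is invariant under automorphisms, and $W$ is characteristic. Clearly $Z(G)\subseteq W$.

The group $C(W)$ contains every member of $\F_\infty$. Hence $C(W)\cap G_1$ is dominant in $G_1$, and $\hd_kC(W)=n$. Let $1\neq a\in W$. If $\langle a\rangle$ met $C(W)$ trivially, then $G$ would contain $\langle a\rangle\times C(W)$, which has homological dimension $n+1$. So a positive power of $a$ lies in $C(W)$, and therefore $a\in C(W)$. Thus $W$ is abelian.
\end{proof}

\begin{theorem}\label{deep}
There is a finite index subgroup $G_0\leq G$ such that every finite index subgroup $H\leq G_0$ has $\rho_k(H)=\rk W$, and the corresponding cover $Y$ satisfies
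$$\zcl_s(Y;k)\geq sn-\rk W\qquad\text{for all }s>N^4(n+1).$$
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the space of $N\times N$ matrices over $K$ that commute with all members of $\F_\infty$. It is invariant under conjugation by $G$, and $\mathcal W\cap G=W$. By counting dimensions, there are maximal members $P_1,\dots,P_t$ of $\F_\infty$, with $t\leq N^2$, and finite subsets $T_i\subseteq P_i$, such that $\mathcal W$ is the commutant of $T_1\cup\dots\cup T_t$.

Let $\mathcal O\subseteq K$ be the ring generated by the entries of the elements of $G$. It is a finitely generated domain. For $g_1,\dots,g_t\in G$, consider the linear system
\begin{equation}\label{system}
x\,(g_iyg_i^{-1})=(g_iyg_i^{-1})\,x\qquad(1\leq i\leq t,\ y\in T_i)
\end{equation}
in an unknown matrix $x$. Its coefficients lie in $\mathcal O$. Its solution space always contains $\mathcal W$, and equals $\mathcal W$ when all $g_i=1$. In that case the system has a non-zero minor $\delta\in\mathcal O$ of size $N^2-\dim\mathcal W$.

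Choose a maximal ideal $\mathfrak m$ of $\mathcal O$ not containing $\delta$. Its residue field is finite. Let $G_0$ consist of the elements of $G_1$ congruent to the identity modulo $\mathfrak m$. If all $g_i$ lie in $G_0$, the corresponding minor of~\eqref{system} is congruent to $\delta$, and so is non-zero. The solution space is then exactly $\mathcal W$.

Now let $H\leq G_0$ have finite index. By Lemma~\ref{stable}, the groups $P_i\cap H$ are facets of $H$. Suppose that $U\leq H$ is conjugate in $H$ into the centralizer of each of them. Then $U$ commutes with $g_iP_ig_i^{-1}$ for suitable $g_i\in H$. Its elements solve~\eqref{system}, so $U\subseteq W$.

The homological dimension of a torsion-free abelian group is its rank. Hence $\rho_k(H)\leq\rk W$. Equality holds because the centralizer of $W\cap H$ contains every facet of $H$. The estimate for $\zcl_s$ follows from~\eqref{ell} and Theorem~\ref{lower}, applied to $H$ with $j=1$, $A_1=H$ and the facets $P_i\cap H$.
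\end{proof}

\begin{proof}[Proof of Theorem~$\ref{virtual}$]
We no longer assume that $G$ has unique roots. A finitely generated domain of characteristic zero embeds in the $p$-adic integers for infinitely many primes $p$~\cite{Ca}. So we may assume $G\leq\GL_N(\Z_p)$ with $p$ odd. Let $G'$ be the kernel of reduction modulo $p$. The $p$-adic logarithm is injective on $G'$ and satisfies $\log x^m=m\log x$. Thus $G'$ has unique roots.

Fix an admissible field. Let $W$ and $G_0$ be given by Lemma~\ref{stable} and Theorem~\ref{deep} for $G'$, and let $X_0$ be the cover belonging to $G_0$. Since $W$ is characteristic in $G'$, it is an abelian normal subgroup of $G$.

In case (a), $W$ is trivial. In case (b), $W$ is finitely generated and is centralized by a finite index subgroup of its normalizer, by the flat torus theorem~\cite[II.7.1 and II.7.6]{BH}. By unique roots it is central in $G'$. In both cases, then, $W=Z(G')$ is finitely generated.

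Let $H=\pi_1Y$ have finite index in $G_0$. Unique roots give $Z(H)=W\cap H$, which has the same rank as $W$. The lower bound in Theorem~\ref{deep} therefore agrees with the upper bound in Proposition~\ref{upper}(a).
\end{proof}

The subgroup $W$ can be larger than the center, and the formula of Theorem~\ref{virtual} can then fail in every cover.

\begin{example}\label{sol}
Let $B=\Z^2*\Z$ act on $V=\Z^2$, with the first factor acting trivially and a generator of the second acting by $\left(\begin{smallmatrix}10&3\\3&1\end{smallmatrix}\right)$. Put $G=V\rtimes B$. This group embeds in $(V\rtimes\Z)\times B$, and $V\rtimes\Z$ embeds in the level $3$ congruence subgroup of $\GL_3(\Z)$. So $G$ is tame.

A classifying space is obtained by gluing a $4$-torus to a $3$-dimensional mapping torus along the torus of $V$. Hence $n=4$, and $P=V\times\Z^2$ is dominant over $\Z$.

Let $H$ have finite index. A central element of $H$ has trivial image in $B$, so it is a vector in $V$ fixed by a positive power of the hyperbolic matrix above. Thus $Z(H)=1$. But $G/P$ is a dominant $H$-set whose isotropy groups all commute with $V\cap H$. By Proposition~\ref{upper}(b), the corresponding cover has $\TC_s<4s$ for every $s$.
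\end{example}

\section{Small values of $s$}

Lemma~\ref{weight} also gives an estimate valid for every $s$, including Farber's original case $s=2$. Up to a constant depending only on $\ell$, it replaces the centralizers in the bound of~\cite{EFMO} by abelian subgroups. Let $a(G)$ be the largest rank of an abelian subgroup of $G$.

\begin{theorem}\label{alls}
For every $s\geq2$,
$$\TC_s(X)\geq sn-a(G)-\ell(\ell+1).$$
In particular, $\TC_s(X)\geq sn-a(G)-N^4$ if $G\leq\GL_N(K)$ for some field $K$.
\end{theorem}

\begin{proof}
Choose a centralizer $A$ that maximizes $\hd_kA-(\ell+1)h(A)$. Comparison with $G$ gives $\hd_kA\geq n-\ell(\ell+1)$. Comparison with any centralizer $A'\subsetneq A$ gives $\hd_kA'\leq\hd_kA-\ell-1$.

Put $\Lambda=G^{s-1}\times A$, $m=(s-1)n+\hd_kA$ and $\LL=\LL(\Lambda,a(G))$. A cross product provides a non-zero class in $H^m(\Lambda;M^*)$ for a suitable $M$.

For $L\in\LL$, the group $\pr_s(L\cap\Lambda)$ has homological dimension greater than $a(G)$. It is therefore a non-abelian subgroup of $A$, and the centralizer $A'=A\cap C(L_s)$ is properly contained in $A$. By Lemma~\ref{partial}(b), $\Lambda'_L\subseteq1\times G^{s-2}\times A'$. Hence
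$$\hd_k\Lambda_L\leq n+(s-2)n+\hd_kA'\leq m-\ell-1.$$
The same bound holds for the stabilizer of every simplex of $|\LL|$. Since $\dim|\LL|\leq\ell$, we get $H^m_\Lambda(|\LL|;M^*)=0$. Lemma~\ref{weight} now gives $\TC_s(X)\geq m-a(G)$.
\end{proof}

Our last example shows that $\TC_s$ can take arbitrarily long to reach $sn$, and that finite covers need not remove the delay.

\begin{example}\label{threshold}
Let $d\geq3$, $V=\Z^d$ and $B=B_1*\dots*B_d$, with each $B_i\cong\Z^2$. Let both generators of $B_i$ act on $V$ by the transvection $x\mapsto x+3x_ie_{i+1}$, with indices taken modulo $d$. As in Example~\ref{sol}, the group $G=V\rtimes B$ is tame.

A classifying space is the union of the $d$ nilmanifolds of the groups $P_i=V\rtimes B_i$ along the torus of $V$. So $n=d+2$, and $\bigsqcup_iG/P_i$ is dominant over $\Z$. Each conjugate of $P_i$ centralizes a subgroup of corank one in $V$. For $s<d$, Proposition~\ref{upper}(b) therefore shows that every finite connected cover of $X$ has $\TC_s<sn$.

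On the other hand, $\rho_k(G)=0$. To see this, suppose that $a\neq1$ and that $C(a)$ is dominant. Subgroups of infinite index in $P_i$ have Hirsch length less than $n$. As in Example~\ref{raag}, Lemma~\ref{dom}(d) and unique roots show that some conjugate $a^{(i)}$ of $a$ centralizes $P_i$.

The image of $a$ in $B$ is then conjugate into every $B_i$, so it is trivial and $a\in V$. Replacing $a$ by a root, we may assume that it is a primitive vector. The $i$-th coordinate of $a^{(i)}$ is zero, and $a^{(i)}\equiv a$ modulo $3$. This holds for all $i$, so $a\equiv0$ modulo $3$, a contradiction.

By Theorem~\ref{main}, $\TC_s(X)=sn$ for all large $s$.
\end{example}

The groups in Example~\ref{threshold} have a non-central abelian normal subgroup. We do not know whether the formula of Theorem~\ref{virtual} can always be attained for $s=2$ under the hypotheses of that theorem.

\end{document}
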